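\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Severi Varieties on K3 Surfaces and Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_{L,g}$ be the variety of integral curves of geometric genus $g\ge 1$ in the primitive class of a general polarized K3 surface $(X,L)$. X.~Chen proved that each of its components has a component of $V_{L,g-1}$ in its closure. We give an elementary topological proof. It keeps Chen's specialization to an elliptic K3 surface, and uses the Picard--Lefschetz formula in place of stable reduction and the geometry of $\overline{\mathcal M}_g$.
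\end{abstract}

\maketitle

\section{Introduction}

On a general polarized K3 surface $(X,L)$, rational curves in $|L|$ exist and are all nodal \cite{C1,C2}. In \cite{C3}, Chen linked the curves of higher genus to the rational ones, by showing that in a maximal family the genus always drops along a divisor. This note gives a simpler proof of that theorem.

Write $p=L^2/2+1$, let $V_{L,g}\subset |L|$ be the Severi variety of integral curves of geometric genus $g$, and let $\overline V_{L,g}$ be its closure. We will use the standard fact that
\begin{equation}\label{E:dim}
\text{every irreducible component of $V_{L,g}$ has dimension $g$;}
\end{equation}
see \cite[Sec.~4.2]{D-S}.

\begin{thm}[{\cite[Theorem 1.1]{C3}}]\label{T:main}
Let $(X,L)$ be a general polarized K3 surface of genus $p$, and let $1\le g\le p$. Then each irreducible component of $\overline V_{L,g}$ contains an irreducible component of $V_{L,g-1}$.
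\end{thm}

By induction, each component of $\overline V_{L,g}$ then contains a rational curve. That curve is nodal by \cite{C2}, and being nodal is an open condition. So one recovers

\begin{cor}[{\cite[Corollary 1.2]{C3}}]
For $(X,L)$ general and $0\le g\le p$, the nodal curves are dense in $V_{L,g}$.
\end{cor}

As noted in \cite{C3}, the corollary also follows from \cite{D-S,KLM} when $g\ge5$. For the theorem itself, the only earlier proof we know is Chen's, which Bruno and Lelli-Chiesa later carried over to Halphen surfaces \cite{B-LC}.

We take the geometric setup from \cite{C3}. If the theorem fails, then $g-1$ linear conditions cut out a complete curve in $V_{L,g}$. When $X$ specializes to the elliptic K3 surface of Bryan and Leung \cite{B-L}, these complete curves sweep out a surface $S$. The limiting members of $|L|$ contain one moving elliptic fiber, which becomes nodal at some point $b\in S$.

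Chen derives a contradiction by performing stable reduction over $S$ and describing the limiting stable curves. He shows that the moduli map is generically finite, and uses that the boundary divisor $\Delta_0\subset\overline{\mathcal M}_g$ is $\BQ$-Cartier. He then has to show that the moduli map contracts a whole connected component of the preimage of $\Delta_0$.

None of these steps is needed here. The first cohomology groups of the normalized curves already form a local system on a punctured neighborhood of $b$, even where the curves are nonreduced. Its monodromy fixes a hyperplane, so it is described by a homomorphism to $\BQ$. By the Picard--Lefschetz formula, this homomorphism is positive on the boundary of a compact Riemann surface, which is absurd.

The topological ingredients are classical. Proposition \ref{P:loc} below is an easy cohomological counterpart of Teissier's simultaneous normalization \cite{T}. Relations of the type \eqref{E:boundary} go back to Mumford \cite{M}. The principle that positive twists cannot cancel is familiar from Lefschetz fibrations; compare \cite{S}.

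\subsection*{Conventions}
The ground field is $\BC$. Homology and cohomology have rational coefficients, and neighborhoods are taken in the classical topology unless stated otherwise. A polarization is a primitive ample line bundle. The moduli space $\K_p$ of polarized K3 surfaces of genus $p\ge2$ is irreducible, and its very general point has $\Pic(X)=\BZ L$ \cite{H}. ``General'' means in a dense Zariski open subset.

\section{Proof of Theorem \ref{T:main}}

Let $D=\sum m_iD_i$ be an effective divisor on a smooth projective surface. Let $\widehat D$ be the disjoint union of the normalizations $\widehat D_i$ of its distinct components, and let $\gamma(D)$ be the sum of their genera. The space $H^1(\widehat D)$ has dimension $2\gamma(D)$ and carries the symplectic form
\begin{equation}\label{E:form}
\langle u,v\rangle=\sum_i m_i\int_{\widehat D_i}u\cup v .
\end{equation}
The weights $m_i$ make this form behave well in families.

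\begin{prop}\label{P:loc}
Let $\X\to T$ be a smooth projective family of surfaces over a smooth curve, and let $(D_y)_{y\in S}$ be a flat family of effective divisors on its fibers, parameterized by a variety $S$ over $T$.
\begin{enumerate}
\item We have $\gamma(D_z)\ge\gamma(D_y)$ for all $z$ near $y$.
\item On the locus where $\gamma(D_y)=g$, the $H^1(\widehat D_y)$ form a local system of symplectic spaces. For $U\subset\X$ open, each class in $H^1(U)$ pulls back to a flat section over the points $y$ with $D_y\subset U$.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $D_y$ has arbitrarily small neighborhoods $U\subset\X$ that deformation retract onto it. Fix one. The pullback $H^1(U)=H^1(D_y)\to H^1(\widehat D_y)$ is onto, because $D_y$ is obtained topologically from $\widehat D_y$ by identifying finitely many points. Hence the form $(u,v)\mapsto\int_{[D_y]}u\cup v$ on $H^1(U)$ has rank $2\gamma(D_y)$.

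For $z$ near $y$, the cycle $[D_z]$ lies in $U$ and is homologous there to $[D_y]$. So the same form is the pullback of \eqref{E:form} under $H^1(U)\to H^1(\widehat D_z)$. Comparing ranks gives (1). If $\gamma(D_z)=\gamma(D_y)$, this map must be onto, with kernel the radical of the form. Thus all such $H^1(\widehat D_z)$ are identified with the fixed symplectic space $H^1(U)/\mathrm{radical}$.

Finally, a class defined on any other neighborhood of $D_y$ agrees near $D_y$ with a class in $H^1(U)$. So these local trivializations are compatible, and (2) follows.
\end{proof}

We turn to the theorem. If $p=2$, then $X$ is a double plane branched along a general sextic and $\overline V_{L,2}=|L|$ is the dual plane. Here $\overline V_{L,1}$ is the dual curve, and it contains the nonempty set $V_{L,0}$ of bitangents. So assume $p\ge3$.

\subsection*{The specialization}
Let $X_0\to\PP^1$ be an elliptic K3 surface with a section $C$, whose singular fibers are $24$ irreducible nodal curves; a general Weierstrass equation gives one. Write $E_s$ for the fiber over $s\in\PP^1$ and $F$ for its class. Since $C^2=-2$ and $CF=1$, the class $L_0=C+pF$ is a polarization of genus $p$. Since $h^0(L_0)=p+1=h^0(pF)$, every member of $|L_0|$ is the sum of $C$ and $p$ fibers.

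Choose a family $(\X,\LL)$ of polarized K3 surfaces over an irreducible affine variety $T$ dominating $\K_p$, with fiber $(X_0,L_0)$ at $0\in T$. Shrinking $T$ around $0$, we identify all the $|L_t|$ with one projective space $\PP^p$. After a finite base change, there is a dense Zariski open set $T^\circ\subset T$ over which all members of $|L_t|$ are integral and the components of $\overline V_{L_t,g}$ are the fibers $\overline W_t$ of finitely many closed subvarieties $\overline W\subset T^\circ\times\PP^p$. We prove the theorem for every point of $T^\circ$.

Suppose that some $\overline W_{t_1}$, with $t_1\in T^\circ$, contains no component of $V_{L_{t_1},g-1}$. Let $\partial W\subset\overline W$ be the Zariski closed subset of curves of geometric genus less than $g$. By \eqref{E:dim}, $\partial W_{t_1}$ has dimension at most $g-2$, and is empty if $g=1$.

For each $s$, the members of $|L_0|$ containing $E_s$ form a hyperplane in $\PP^p$, and no point lies on more than $p$ of these hyperplanes. Let $\Lambda\subset\PP^p$ be the intersection of the hyperplanes attached to $g-1$ general fibers $F_1,\dots,F_{g-1}$. Then $\overline W_{t_1}\cap\Lambda$ is a projective curve that misses $\partial W_{t_1}$. By properness, the same holds for all $t$ in a Zariski neighborhood of $t_1$.

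Now replace $T$ by the normalization of an irreducible curve through $0$ and $t_1$, and delete finitely many points other than $0$. Then $\overline W_t\cap\Lambda$ is a projective curve in $V_{L_t,g}$ for every $t\ne0$. Take a two-dimensional component of the union of these curves, close it up in $T\times\Lambda$, and normalize. We obtain a normal irreducible surface $S$, finite over $T\times\Lambda$ and surjecting onto $T$. It parameterizes divisors $D_y$ such that
\begin{equation}\label{E:S}
\gamma(D_y)=g\ \text{ for }y\notin S_0,
\qquad
D_y\supset F_1\cup\dots\cup F_{g-1}\ \text{ for }y\in S_0 ,
\end{equation}
where $S_t$ denotes the fiber over $t$. We show that no such surface exists.

\subsection*{The central fiber}
For $y\in S_0$, Proposition \ref{P:loc}(1) gives $\gamma(D_y)\le g$. So $D_y$ contains at most one smooth fiber besides the $F_i$. We can therefore write
\begin{equation}\label{E:limit}
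D_y=A+kE_{s(y)},\qquad k\ge1,
\end{equation}
with $A$ effective and supported on $C$, the $F_i$ and the nodal fibers. There are only finitely many possible pairs $(A,k)$. Each irreducible component $\Gamma$ of $S_0$ is a projective curve, finite over $\Lambda$. Hence \eqref{E:limit} holds along $\Gamma$ with fixed $A$ and $k$, and with a finite surjective map $s\colon\Gamma\to\PP^1$. For all but finitely many $y\in\Gamma$, we get $\gamma(D_y)=g$ and an orthogonal decomposition
\begin{equation}\label{E:split}
H^1(\widehat D_y)=H^1(F_1)\oplus\dots\oplus H^1(F_{g-1})\oplus H^1(E_{s(y)}).
\end{equation}

By Proposition \ref{P:loc}(2), the $H^1(\widehat D_y)$ form a symplectic local system $\BH$ of rank $2g$ on the complement of a finite subset of $S$. Its flat sections are locally the restrictions of classes on open subsets of $\X$. So parallel transport along $\Gamma$ is the identity on the $H^1(F_i)$, and on $H^1(E_{s(y)})$ it is that of the elliptic fibration.

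Choose a component $\Gamma$ and a point $b\in\Gamma$ at which $N=E_{s(b)}$ is nodal. Let $\Omega$ be the intersection of $S$ with a small closed ball about $b$ in a local embedding. Then $\BH$ is defined on $\Omega^*=\Omega\setminus\{b\}$, and $\Omega^*$ is connected because $S$ is normal.

\subsection*{The monodromy}
We first show that the monodromy of $\BH$ on $\Omega^*$ fixes a hyperplane pointwise. Let $U\subset\X$ be a neighborhood of $D_b$ that deformation retracts onto it. We may assume that $D_y\subset U$ for all $y\in\Omega$. Topologically, $D_b$ is the sphere $C$ with some fibers attached, each at one point. So $H^1(U)$ is the direct sum of the first cohomology groups of these fibers.

Take $y\in\Gamma\setminus\{b\}$ close to $b$. The fiber $N$ is obtained from $E_{s(y)}$ by collapsing a nonseparating circle, so $H^1(N)=\BQ$ injects into $H^1(E_{s(y)})$. The image of $H^1(U)$ in \eqref{E:split} is therefore the hyperplane
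\[
H^1(F_1)\oplus\dots\oplus H^1(F_{g-1})\oplus H^1(N).
\]
Its elements extend to flat sections on all of $\Omega^*$, as claimed.

Write this hyperplane as $\alpha^\perp$, with $0\ne\alpha\in\BH_y$. If a symplectic automorphism $\rho$ fixes $\alpha^\perp$ pointwise, then $\rho v-v$ is orthogonal to $\alpha^\perp$ for every $v$. Hence
\begin{equation}\label{E:mu}
\rho v=v+\mu\,\langle\alpha,v\rangle\,\alpha
\end{equation}
for a unique $\mu\in\BQ$. The numbers $\mu$ add under composition, so the monodromy defines a homomorphism
\[
\mu\colon H_1(\Omega^*)\longrightarrow\BQ .
\]

Let $\ell_1,\dots,\ell_r$ be the oriented boundary circles of the branches of $S_0\cap\Omega$ at $b$. We claim that
\begin{equation}\label{E:pos}
\mu(\ell_j)\ge0\ \text{ for all }j,\qquad \mu(\ell_j)>0\ \text{ if }\ell_j\subset\Gamma .
\end{equation}
On the $j$th branch, \eqref{E:limit} holds with some $A_j$, $k_j$ and $s_j$. Since $s_j$ is holomorphic and nonconstant, $s_j(\ell_j)$ is a small loop winding $n_j\ge1$ times around $s_j(b)$. If the fiber over $s_j(b)$ is smooth, then the monodromy $\rho_j$ of \eqref{E:split} along $\ell_j$ is trivial, and $\mu(\ell_j)=0$. If that fiber is nodal, as it is when $\ell_j\subset\Gamma$, then the Picard--Lefschetz formula \cite[Chap.~3]{V} gives
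\[
\rho_jv=v+\frac{n_j}{k_j}\,\langle\delta_j,v\rangle\,\delta_j .
\]
Here $\delta_j\ne0$ is Poincar\'e dual to the vanishing cycle, and the factor $1/k_j$ accounts for the weight in \eqref{E:form}. Parallel transport to the base point $y$ is symplectic, so it preserves the shape of this formula. Comparing with \eqref{E:mu}, we find
\[
\mu(\ell_j)\,\langle\alpha,v\rangle^2=\langle\rho_jv,v\rangle
=\frac{n_j}{k_j}\,\langle\delta_j,v\rangle^2
\qquad\text{for all }v .
\]
Thus $\mu(\ell_j)>0$, which proves \eqref{E:pos}.

Finally, let $e_j\ge1$ be the multiplicity of the $j$th branch in the fiber $S_0$. For $t\ne0$ close to $0$, the Milnor fiber $S_t\cap\Omega$ is a compact Riemann surface with boundary, contained in $\Omega^*$. Near $\ell_j$, the surface $S$ is smooth and its map to $T$ has the local form $w^{e_j}$, where $w=0$ defines the branch. So the boundary of $S_t\cap\Omega$ runs $e_j$ times along $\ell_j$ in the positive direction, and
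\begin{equation}\label{E:boundary}
\sum_{j=1}^r e_j[\ell_j]=[\partial(S_t\cap\Omega)]=0\quad\text{in }H_1(\Omega^*).
\end{equation}
Applying $\mu$ gives $\sum e_j\,\mu(\ell_j)=0$, which is impossible by \eqref{E:pos}. This proves Theorem \ref{T:main}. \qed

\begin{thebibliography}{B-LC}

\bibitem[B-LC]{B-LC}
A. Bruno and M. Lelli-Chiesa, \emph{Irreducibility of Severi varieties on K3 surfaces}, arXiv:2112.09398.

\bibitem[B-L]{B-L}
J. Bryan and N. C. Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000), 371--410.

\bibitem[C1]{C1}
X. Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic Geom. \textbf{8} (1999), 245--278.

\bibitem[C2]{C2}
X. Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. \textbf{324} (2002), 71--104.

\bibitem[C3]{C3}
X. Chen, \emph{Nodal curves on K3 surfaces}, New York J. Math. \textbf{25} (2019), 168--173; arXiv:1611.07423.

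\bibitem[D-S]{D-S}
T. Dedieu and E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. \textbf{61} (2017), 175--212.

\bibitem[H]{H}
D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KLM]{KLM}
A. L. Knutsen, M. Lelli-Chiesa and G. Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. \textbf{749} (2019), 161--200.

\bibitem[M]{M}
D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[S]{S}
I. Smith, \emph{Lefschetz fibrations and the Hodge bundle}, Geom. Topol. \textbf{3} (1999), 211--233.

\bibitem[T]{T}
B. Teissier, \emph{R\'esolution simultan\'ee I}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

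\bibitem[V]{V}
C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
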